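\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\pb}{{\overline{\mathfrak p}}}
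\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\N}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}

\title[Elliptic Dedekind sums and $p$-adic interpolation]
{Elliptic Dedekind sums and $p$-adic interpolation over imaginary quadratic fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a finite extension of an imaginary quadratic field in which $p$ splits. We give a short proof of Fl\'orez's theorem on the $p$-adic interpolation of the critical Hecke $L$-values of $F$, and of his integrality theorems for these values and for the Eisenstein--Kronecker cocycle. The proof uses Stokes' theorem, Poisson summation and classical facts about elliptic functions.
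\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Damerell, the critical Hecke $L$-values of an imaginary quadratic field $K$ become algebraic after division by suitable periods. When $p$ splits in $K$, Vi\v{s}ik--Manin \cite{VM} and Katz \cite{Ka} interpolated them $p$-adically; other constructions are given in \cite{dS} and \cite{BK}. Colmez \cite{Col} and Colmez--Schneps \cite{CS} treated extensions $F/K$ of degree $n$, with restrictions when $n\geq3$. Bergeron, Charollois and Garc\'ia \cite{BCG} used an Eisenstein cocycle for $\GL_n$ to express the critical values by elliptic Dedekind sums for every $n$. Kings and Sprang \cite{KS} proved integrality and ordinary interpolation for all totally imaginary fields by means of equivariant coherent cohomology of the Poincar\'e bundle; see \cite{KS2} for non-ordinary primes.

Following the method of Charollois and Dasgupta \cite{CD}, Fl\'orez \cite{Fl} proved that the cocycle of \cite{BCG} is integral and deduced an explicit interpolation formula for partial $L$-values. His argument builds on \cite{BCG}, \cite{Col} and \cite{CS}, and passes through a chain of congruences between Eisenstein--Kronecker numbers.

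Here we prove these results without cohomology, and without assuming either the Dedekind sum formula or the case $F=K$. Two observations keep the proof short. The first is that the $L$-value and the Dedekind sums are integrals of one closed form over two cycles, which can be joined by straight lines in the convex cone of Hermitian matrices. Along these lines the estimate needed for Stokes' theorem follows from Poisson summation and the Cauchy--Schwarz inequality (Lemma \ref{decay}). The second is that no congruence between Eisenstein--Kronecker numbers has to be computed. Mere boundedness in one variable gives the moments in that variable, and the functional equation exchanges the two variables (Proposition \ref{rankone}).

The other ingredients have earlier sources. The closed form, and the plan of moving a torus cycle to the boundary after two smoothings, come from \cite{BCG}. The simplices attached to a basis of units are those of Colmez \cite{Col} and Sczech \cite{Scz}. Smoothing goes back to Cassou-Nogu\`es \cite{CN}, and Steele \cite{St} phrases it as a vanishing condition on test functions. The partial Fourier transform at $p$ is Katz's \cite{Ka}. Expanding the weight one Eisenstein series on the formal group, and writing the other series as polynomials in it, is the method of \cite{CS} and \cite[II.3]{dS}; see also \cite{Ta} for related congruences. From \cite{Fl} we take the use of the functional equation to swap the variables, and the counting argument in Proposition \ref{master}.

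\subsection{Main results}\label{main}

Let $K\subset\Qb\subset\C$ have ring of integers $\cO$, and let $p>3$ split in $K$ as $\p\pb$. Fix an embedding $\Qb\subset\C_p$ inducing $\p$, so that $K\subset\Q_p$. Let $\Oh$ be the ring of integers of $\C_p$, and let $R=\Qb\cap\Oh$ be the ring of $\p$-integral algebraic numbers. A measure is \emph{integral} if it takes values in $\Oh$ on compact open sets. The periods $\Omega_\infty,\Omega_\infty^*,\Omega_\p,\Omega_\p^*$ are defined in \S\ref{periods}.

The first result contains \cite[Theorem 4.7]{Fl}. We recall its notation and hypotheses in \S\ref{cocycle}.

\begin{theorem*}[Theorem \ref{thm-cocycle}]
The normalized values of the smoothed Eisenstein--Kronecker cocycle are, up to $\p$-adic periods, the moments of an integral measure.
\end{theorem*}

For the $L$-values we fix the following data, as in \cite[\S4.6, \S5.2]{Fl}:
\begin{itemize}
\item an extension $F/K$ of degree $n$ in which $p$ is unramified;
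\item an integral ideal $\ff_0$ of $F$ prime to $p$, divisible by an ideal $\fg$ of $K$ such that $1$ is the only unit of $\cO$ congruent to $1$ modulo $\fg$;
\item an integral ideal $\fc$ of $F$ such that $\fl=N_{F/K}\fc$ is a prime ideal coprime to $p\ff_0$.
\end{itemize}
We do not need the further assumption of \cite{Fl} that the norm of $\fg$ exceeds $n!$. Write $\N$ for the absolute norm and $U_{\mathfrak m}$ for the group of units of $F$ congruent to $1$ modulo $\mathfrak m$. Note that $N_{F/K}$ is trivial on $U_{\ff_0}$.

For integers $k\geq0$ and $l\geq1$ put $\lambda(x)=\overline{N_{F/K}(x)}^{\,k}N_{F/K}(x)^{-l}$. Let $\ff=\ff_0\ff_\p\ff_\pb$, where $\ff_\p$ and $\ff_\pb$ divide powers of $\p$ and $\pb$. A Hecke character $\chi$ modulo $\ff$ has \emph{type} $(k,l)$ if there are characters $\chi_\p$ modulo $\ff_\p$ and $\chi_\pb$ modulo $\ff_\pb$ with
\begin{equation}\label{chi}
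\chi((x))=\chi_\p(x)\chi_\pb(x)\lambda(x)\qquad\text{for $x$ prime to $\ff$, $x\equiv1\bmod^*\ff_0$.}
\end{equation}
For $\mathfrak m=\ff$ or $\ff_0$, let $L_{\mathfrak m}(\fa,\chi)$ be the value at $s=0$ of $\sum\chi(\fb)\N\fb^{-s}$, where $\fb$ runs over the integral ideals prime to $\ff$ in the ray class of $\fa$ modulo $\mathfrak m$. Put
\[
L^*_{\ff_0}(\fa,\chi)=\sum_{\fd,\fe}(-1)^{\omega(\fd\fe)}\,\frac{\chi(\fd^{-1}\fe)}{\N\fd}\,L_{\ff_0}(\fa\fd\fe^{-1},\chi).
\]
Here $\fd$ and $\fe$ run over the divisors of $\p\cO_F$ and of $\pb\cO_F$ that are prime to $\ff$, and $\omega$ counts prime factors. The smoothed value is
\[
L_{\ff,\fc}(\fa,\chi)=L_\ff(\fa\fc,\chi)-\chi(\fc)\,\N\fc\,L_\ff(\fa,\chi),
\]
and $L^*_{\ff_0,\fc}$ is obtained from $L^*_{\ff_0}$ by the same formula.

\begin{corollary*}[Corollary \ref{cor-int}]
If $\ff_\p=1$, then for every $\fa$ prime to $\ff$ the number
\begin{equation}\label{value}
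\Gamma(l)^n\frac{(2\pi i)^{nk}}{\Omega_\infty^{nk}\Omega_\infty^{*nl}}\,L_{\ff,\fc}(\fa,\chi)
\end{equation}
is algebraic and $\p$-integral.
\end{corollary*}

Now let $\ff_\p$ be arbitrary, and let $\chi_\p$ and $\chi_\pb$ be primitive. Write $\ff_\p=\gamma\mathfrak C$, with $\gamma\equiv1\bmod^*\ff_0\ff_\pb$ and $\mathfrak C$ integral and prime to $p\fl\ff_0$, and put
\[
\tau(\chi_\p^{-1})=\frac{1}{\chi(\mathfrak C)\lambda(\gamma)\N\ff_\p}\sum_{a\in(\cO_F/\ff_\p)^\times}\chi_\p^{-1}(a)\,e^{2\pi i\Tr_{F/\Q}(a/\gamma)}.
\]
We write elements of $F\otimes\Q_p=F_\p\times F_\pb$ as pairs $(a,b)$, and define a character of $(\cO_F\otimes\Z_p)^\times$ by
\[
\tilde\chi(a,b)=\chi_\p^{-1}(a)\,\chi_\pb(b)\,N_{F_\p/\Q_p}(a)^{l-1}N_{F_\pb/\Q_p}(b)^k .
\]
By \eqref{chi}, it factors through the quotient $G$ of $(\cO_F\otimes\Z_p)^\times$ by the closure of $\{(\epsilon^{-1},\epsilon):\epsilon\in U_{\ff_0}\}$. The main theorem is the following.

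\begin{theorem*}[Theorem \ref{thm-main}]
Let $\fa$ be an integral ideal prime to $p\fl\ff_0$. There is an integral measure $\mu_\fa$ on $\cO_F\otimes\Z_p$ such that
\begin{equation}\label{interp}
\frac{\chi(\fa\fc)}{\Omega_\p^{nk}\Omega_\p^{*n(l-1)}}\int_{(\cO_F\otimes\Z_p)^\times}\tilde\chi\,d\mu_\fa
=\tau(\chi_\p^{-1})\,\Gamma(l)^n\frac{(2\pi i)^{nk}}{\Omega_\infty^{nk}\Omega_\infty^{*nl}}\,L^*_{\ff_0,\fc}(\fa\ff_\p,\chi)
\end{equation}
for all such $\chi$, of any type and any conductor at $p$. The measure induced by $\mu_\fa$ on $G$ is unique.
\end{theorem*}

\begin{rem}
To recover the formula of \cite[Theorem 5.3]{Fl} for an ideal $\fa'$, choose $\fa$ with $\fa\ff_\p$ in the ray class of $\fa'$. Then multiply $\mu_\fa$ by the $\p$-adic unit $\chi(\fa\fc)$ and by the integer denoted there by $[U_{\ff_0}:V_\ff]$. The measure constructed in \cite{Fl} depends on $\chi$ in this same way; we have moved the dependence into the formula. The uniqueness asserted there must be read on $G$, since adding a point mass at $0$, for instance, does not affect the formula.
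\end{rem}

\subsection{Outline of the paper}

Section \ref{sec2} expresses $L$-values by Dedekind sums. Section \ref{sec3} shows that Dedekind sums are moments of integral measures. Section \ref{sec4} checks that smoothing provides the vanishing conditions used in both, and proves the integrality statements. Section \ref{sec5} computes the local factors at $p$.

\section{Dedekind sums and partial $L$-functions}\label{sec2}

We define Dedekind sums in \S\ref{dedekind} and state the formula for the $L$-values in \S\ref{partial}. The rest of the section proves that formula.

\subsection{Notation}

Vectors are rows. We write $x\cdot y=\sum x_iy_i$, $N(x)=x_1\cdots x_n$ and $A^\dagger=\overline A^{\,t}$. Let $\A$ be the ring of finite adeles of $K$, and $\A^p$ its prime-to-$p$ part. We denote by $\cS(X)$ the space of locally constant, compactly supported functions $X\to\Qb$. An element of $\cS(\A^n)$ is determined by its restriction to $K^n$, which is periodic and supported on a lattice.

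Let $\psi$ be the character of the finite adeles of $\Q$ that is trivial on $\widehat\Z$ and equals $e^{2\pi ix}$ on $\Q$, and let $\psi_p$ be its component on $\Q_p$. Put
\[
e(x|y)=\psi(\Tr_{K/\Q}(x\cdot\bar y)),\qquad\widehat\Phi(y)=\int\Phi(x)\,e(x|y)\,dx,
\]
on $\A^n$ or on $(\A^p)^n$. Haar measures give volume $1$ to the integral points.

\subsection{Dedekind sums}\label{dedekind}

For $\Phi\in\cS(\A^n)$ and a monomial $Q(a,b)=\prod a_i^{r_i}b_i^{k_i}$, put
\[
E(Q,\Phi)=\sum_{x\in(K^\times)^n}\Phi(x)\prod_{i=1}^n\frac{r_i!\,\bar x_i^{\,k_i}}{x_i^{r_i+1}|x_i|^{2s}}\ \bigg|_{s=0},
\]
and extend linearly to $Q\in K[a,b]$. The series is a finite linear combination of products of Kronecker series, so it continues to an entire function of $s$ \cite[VIII, \S13]{We}. For an invertible matrix $\sigma$ put
\[
Q^\sigma(a,b)=Q(a\sigma^t,b\bar\sigma^{-1}),\qquad\Phi^\sigma(x)=\Phi(x\sigma^{-1}).
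\]
The \emph{Dedekind sum} attached to $\sigma\in\GL_n(K)$ is
\[
D(\sigma,Q,\Phi)=\det(\sigma)\,E(Q^\sigma,\Phi^\sigma).
\]
When $n=1$ it equals $E(Q,\Phi)$ for every $\sigma$.

\begin{defi}\label{adapted}
Let $\bv=(v_1,\dots,v_n)$ be a tuple of nonzero vectors of $K^n$. If $\bv$ is a basis, its \emph{set of walls} consists of the $n$ coordinate forms. Otherwise, a set of walls consists of one nonzero $K$-linear form that kills every $v_i$. A function $\Phi$ in $\cS(\A^n)$ or $\cS((\A^p)^n)$ is \emph{adapted} to $\bv$ if
\begin{enumerate}[(a)]
\item $\int\Phi(x+tv_i)\,dt=0$ for all $x$ and $i$;
\item $\Phi$ vanishes on the kernel of each form in some set of walls.
\end{enumerate}
\end{defi}

\subsection{The partial $L$-values}\label{partial}

Identify $F$ with $K^n$ by means of a basis $m_1,\dots,m_n$ of $F/K$ that generates $\cO_F$ locally at $\p$. Let $x\mapsto x^{(j)}$ be the $K$-embeddings $F\to\C$ and let $M=(m_i^{(j)})$. Then $xM$ is the vector of conjugates of $x$, and $\det M\in R^\times$. Put
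\[
Q_{k,l}(a,b)=N(aM^{-t})^{l-1}N(b\overline M)^k\in K[a,b].
\]
If $U$ has finite index in $U_{\ff_0}$ and $\Phi\in\cS(\A^n)$ is $U$-invariant, put
\[
\cL_U(\Phi)=\sum_{x\in F^\times/U}\Phi(x)\,\lambda(x)\,\N(x)^{-s}\,\Big|_{s=0}.
\]

Suppose that $U$ is torsion-free, with basis $\epsilon_1,\dots,\epsilon_{n-1}$. For $v\in F^\times$ and $\pi\in S_{n-1}$ let
\[
\bv_\pi=(v,\ v\epsilon_{\pi(1)},\ \dots,\ v\epsilon_{\pi(1)}\cdots\epsilon_{\pi(n-1)}).
\]
When $\bv_\pi$ is a basis, let $\sigma_\pi$ be the inverse of the matrix with these rows.

\begin{prop}\label{formula}
If $\Phi$ is $U$-invariant and adapted to every $\bv_\pi$, then
\[
\det(M)\,\Gamma(l)^n\,\cL_U(\Phi)=\sum_\pi\pm D(\sigma_\pi,Q_{k,l},\Phi).
\]
The sum is over the $\pi$ for which $\bv_\pi$ is a basis, and the signs do not depend on $\Phi$, $k$ or $l$.
\end{prop}

This is a variant of \cite[Theorem 1.2]{BCG}.

\subsection{A closed form on Hermitian matrices}

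Let $\cH$ be the cone of positive definite Hermitian $n\times n$ matrices. For $x\in K^n$, consider the map $\xi:\cH\to\C^n$ given by $\xi(g)=(g^{-1}x^\dagger)^t$, so that $x\cdot\xi=xg^{-1}x^\dagger$. Define an $n$-form on $\cH$ by
\[
\theta=\sum_{x\in K^n}\Phi(x)\,Q_{k,l}(\xi,\bar x)\,e^{-x\cdot\xi}\,d\xi_1\wedge\dots\wedge d\xi_n .
\]
The series and its derivatives converge locally uniformly. Each term is the pullback of a holomorphic $n$-form on $\C^n$, so $\theta$ is closed.

A unit $\epsilon\in U$ acts on $K^n$ by the matrix $A=M\diag(\epsilon^{(j)})M^{-1}$, and on $\cH$ by $g\mapsto A^\dagger gA$. Replacing $(x,g)$ by $(xA,A^\dagger gA)$ replaces $\xi$ by $\xi A^{-t}$. Since $N_{F/K}(\epsilon)=1$, it follows that $\theta$ is $U$-invariant.

Put $\kappa(g)=\max(\|g\|,\|g^{-1}\|)$, where $\|\cdot\|$ is the operator norm.

\begin{lem}\label{decay}
Let $\Phi$ be adapted to $\bv$ and let $B\subset\cH$ be compact. There is $c>0$ such that the coefficients of $\theta$, in linear coordinates, are $O(e^{-c\kappa(g)})$ on the set of $g\in\cH$ of the form
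\[
g=t_0h+\sum_{i=1}^nt_i\,v_i^\dagger v_i,\qquad h\in B,\quad t_0,\dots,t_n\geq0 .
\]
\end{lem}

\begin{proof}
By Poisson summation, each coefficient has two expressions
\begin{equation}\label{poisson}
\sum_{x}\Phi(x)\,P\,e^{-xg^{-1}x^\dagger}=\sum_y\widehat\Phi(y)\,P'\,e^{-4\pi^2ygy^\dagger},
\end{equation}
where $P$ and $P'$ are polynomials in the real coordinates of $g$, $g^{-1}$ and $x$ or $y$. The vectors $x,y\in K^n$ that contribute lie in a fixed lattice. We claim that they satisfy
\begin{equation}\label{lower}
ygy^\dagger\gg\|g\|,\qquad xg^{-1}x^\dagger\gg\|g^{-1}\|.
\end{equation}

By (a), $\widehat\Phi(y)\neq0$ implies $v_iy^\dagger\neq0$. These numbers lie in a lattice of $\C$, so $|v_iy^\dagger|\gg1$, and therefore $|y|\gg1$. Hence $ygy^\dagger\gg t_0+\dots+t_n\gg\|g\|$.

For the second bound, view the walls in (b) as column vectors. If $\bv$ is a basis, let $t_j$ be the least of $t_1,\dots,t_n$, let $\ell$ be the $j$th wall, and put $t=t_0+t_j$. Otherwise let $\ell$ be the only wall and put $t=t_0$. In both cases $\ell^\dagger g\ell\ll t$, while the least eigenvalue $\|g^{-1}\|^{-1}$ of $g$ is $\gg t$. By (b), $x\ell$ is a nonzero element of a fixed lattice of $\C$. The Cauchy--Schwarz inequality gives
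\[
1\ll|x\ell|^2\leq(xg^{-1}x^\dagger)(\ell^\dagger g\ell)\ll(xg^{-1}x^\dagger)\,\|g^{-1}\|^{-1},
\]
which proves \eqref{lower}.

Now split each exponent in \eqref{poisson} into two halves. Bound one half by \eqref{lower}, and the other by $xg^{-1}x^\dagger\geq|x|^2/\kappa$ or $ygy^\dagger\geq|y|^2/\kappa$. Summing, we find that the coefficient is both $O(\kappa^Ce^{-2c\|g^{-1}\|})$ and $O(\kappa^Ce^{-2c\|g\|})$, for some $C,c>0$. So it is $O(e^{-c\kappa})$.
\end{proof}

\subsection{Proof of Proposition \ref{formula}}

For $\sigma\in\GL_n(\C)$ let
\[
C(\sigma)=\{(\sigma T\sigma^\dagger)^{-1}:T=\diag(t_1,\dots,t_n),\ t_i>0\},
\]
oriented by the $t_i$. This is the open cone spanned by the matrices $v_i^\dagger v_i$, where the $v_i$ are the rows of $\sigma^{-1}$. We first show that
\begin{equation}\label{stokes}
\int_{C(M)/U}\theta=\sum_\pi\pm\int_{C(\sigma_\pi)}\theta .
\end{equation}

Let $Y=\R_{>0}\times\R^{n-1}$, with coordinates $(\rho,w)$. The unit $\epsilon^m=\prod\epsilon_i^{m_i}$, $m\in\Z^{n-1}$, acts on $Y$ by $w\mapsto w+m$. Triangulate $\R^{n-1}$ by the integer translates of the simplices
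\[
\Delta_\pi=\{1\geq w_{\pi(1)}\geq\dots\geq w_{\pi(n-1)}\geq0\}.
\]
We define two equivariant maps from $Y$ to Hermitian matrices. The first is
\[
g_1(\rho,w)=\rho\,(M^\dagger)^{-1}\diag\Big(\prod_i|\epsilon_i^{(j)}|^{2w_i}\Big)M^{-1}.
\]
By Dirichlet's unit theorem, it is a diffeomorphism onto $C(M)$. The second, $g_0$, is affine in $w$ on each simplex and satisfies $g_0(\rho,m)=\rho\,(v\epsilon^m)^\dagger(v\epsilon^m)$ for $m\in\Z^{n-1}$. If $\bv_\pi$ is a basis, $g_0$ maps the interior of $\R_{>0}\times\Delta_\pi$ diffeomorphically onto $C(\sigma_\pi)$. If not, it maps this set to singular matrices.

For $0<\beta\leq1$, the map $g_\beta=(1-\beta)g_0+\beta g_1$ takes values in $\cH$. Over $\Delta_\pi$ it has the shape required in Lemma \ref{decay}, with $t_0+\dots+t_n=\rho$. Thus $\|g_\beta\|\asymp\rho$ and $\kappa(g_\beta)\gg\rho+\rho^{-1}$. The first derivatives of $g_\beta$ in $(\beta,\log\rho,w)$ are $O(\rho)$. In these coordinates the pullback of $\theta$ is therefore $O(e^{-c'(\rho+1/\rho)})$ for some $c'>0$, uniformly in $\beta$.

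Apply Stokes' theorem on each $[\beta,1]\times\R_{>0}\times\Delta_\pi$ and add the results. The ends $\rho\to0,\infty$ contribute nothing. The faces of the $\Delta_\pi$ cancel in pairs, because these simplices tile $(\R/\Z)^{n-1}$ and $\theta$ is $U$-invariant. So $\int_{Y/U}g_\beta^*\theta$ does not depend on $\beta$. Now let $\beta\to0$. If $\bv_\pi$ is a basis, the integrand tends to $g_0^*\theta$ over the interior of $\Delta_\pi$. If not, it tends to $0$, since $\kappa(g_\beta)\to\infty$. Dominated convergence gives \eqref{stokes}, with signs that only record orientations.

It remains to evaluate the integrals. On $C(\sigma)$, put $z=x\sigma$. Then $\xi=\bar zT\sigma^t$, so
\[
\theta=\det(\sigma)\sum_x\Phi(x)\,Q_{k,l}^\sigma(\bar zT,\bar z)\,N(\bar z)\,e^{-\sum t_i|z_i|^2}\,dt_1\wedge\dots\wedge dt_n .
\]
Insert the factor $(\det T)^s$ in each integral of \eqref{stokes}. By Lemma \ref{decay} this yields entire functions of $s$. For large $\operatorname{Re}s$ we may integrate term by term, using
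\[
\int_0^\infty(t\bar z)^r\,\bar z\,e^{-t|z|^2}t^s\,dt=\frac{\Gamma(r+1+s)}{z^{r+1}|z|^{2s}}\qquad(z\in\C^\times).
\]
Continuing to $s=0$, the integral over $C(\sigma_\pi)$ is $D(\sigma_\pi,Q_{k,l},\Phi)$. The integral over $C(M)/U$ unfolds to a sum over $F^\times/U$ of integrals over $C(M)$. Since $Q_{k,l}^M=N(a)^{l-1}N(b)^k$, its value at $s=0$ is $\det(M)\Gamma(l)^n\cL_U(\Phi)$. \qed

\section{Arithmetic properties of Dedekind sums}\label{sec3}

After fixing periods and recalling four classical identities, we construct a measure from the sums $E$ with $n=1$. Products of such measures then account for all Dedekind sums.

\subsection{Complex and $\p$-adic periods}\label{periods}

Let $\ba$ be a fractional ideal of $K$ prime to $p$. Let $\Omega_\infty$ be any complex number such that the Weierstrass model of $\cE=\C/\Lambda$, $\Lambda=\Omega_\infty\ba$, has coefficients in $R$ and good reduction. We identify the torsion of $\cE$ with $K/\ba$.

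We use two standard consequences of the splitting of $p$ (see \cite[Chapter II]{dS}). The torsion points that reduce to $0$ are those of $\cE[\p^\infty]=\Q_p/\Z_p$, and there is an isomorphism $q:\widehat\cE\to\widehat{\mathbb G}_m$ over $\Oh$. After composing with an element of $\Z_p^\times$, we may assume that $q(t)=\psi_p(t)$ for $t\in\Q_p/\Z_p$. Define $\Omega_\p\in\Oh^\times$ by $dz=\Omega_\p\,dq/q$.

Let $d=-2i\Vol(\ba)$, an element of $K$ prime to $p$, and put
\[
\Omega_\infty^*=d\,\Omega_\infty,\qquad\Omega_\p^*=d\,\Omega_\p,\qquad\eta_\infty=-2\pi i/\Omega_\infty^*,\qquad\eta_\p=-1/\Omega_\p^*.
\]
(In \cite[\S3.2]{Fl} the last relation is printed with a plus sign. The formulas below require the normalization given here.) If $Q$ is homogeneous of degree $r$ in $a$ and of degree $k$ in $b$, we say that it has \emph{bidegree} $(r,k)$. We then write $\tilde E$ and $\tilde D$ for $E$ and $D$ multiplied by $\eta_\infty^k/\Omega_\infty^{r+n}$.

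\subsection{Classical identities}

Let $n=1$ until \S\ref{general}. Put $\partial=\partial/\partial z$ and $A_\Lambda=\Vol(\Lambda)/\pi$. Let $\zeta$, $\wp$ and $\sigma_\Lambda$ be the Weierstrass functions of $\Lambda$, and let $s_2$ be the constant for which
\[
Z(z)=\zeta(z)-s_2z-\bar z/A_\Lambda
\]
is $\Lambda$-periodic. Then $\partial Z=-\wp-s_2$, and for $y\notin\Lambda$ and $0\neq\alpha\in\cO$ we have
\begin{align}
Z(z+y)-Z(z)-Z(y)&=\frac12\,\frac{\wp'(z)-\wp'(y)}{\wp(z)-\wp(y)},\label{add}\\
Z(\alpha z)-\bar\alpha Z(z)&=\frac1{2\alpha}\sum_{0\neq y\in\cE[\alpha]}\frac{\wp'(z)}{\wp(z)-\wp(y)}.\label{mult}
\end{align}
The first is the addition formula for $\zeta$. In the second, both sides are odd elliptic functions with the same simple poles and residues. Differentiating \eqref{mult} for some $\alpha\notin\Z$ shows that $s_2$ is algebraic. Taking for $\alpha$ an integer $>1$ that fixes a torsion point $x\neq0$ shows that $Z(x)$ is algebraic.

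For $z\notin\Lambda$, let $G_k(z)$ be the value at $s=0$ of $A_\Lambda^{-k}\sum_{y\in z+\Lambda}\bar y^{\,k}y^{-1}|y|^{-2s}$. Differentiating the series gives
\begin{equation}\label{EG}
\tilde E(a^rb^k,\one_{x+\ba})=\big((-\partial)^rG_k\big)(x)\qquad(0\neq x\in K/\ba).
\end{equation}
Put $\vartheta(z)=e^{-s_2z^2/2}\sigma_\Lambda(z)$. Kronecker's formula \cite[Theorem 1.17]{BK} states that
\[
\frac1w+\sum_{k\geq0}G_k(z)\frac{(-w)^k}{k!}=e^{-w\bar z/A_\Lambda}\frac{\vartheta(z+w)}{\vartheta(z)\vartheta(w)}.
\]
The right side equals $\vartheta(w)^{-1}\exp\big(\sum_{j\geq1}\partial^{j-1}Z(z)\,w^j/j!\big)$. Hence
\begin{equation}\label{poly}
G_0=Z,\qquad G_k\in\Qb[Z,\wp,\wp'],
\end{equation}
and the numbers \eqref{EG} are algebraic.

The last identity is Kronecker's functional equation \cite[VIII, \S13]{We}, also recalled in \cite[\S1.1]{BK}. With $d_K$ the discriminant of $K$ and $\sqrt{d_K}=i|d_K|^{1/2}$, the case we need reads
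\begin{equation}\label{FE}
\sqrt{d_K}\,(2\pi i)^kE(b^k,\Phi)=E(a^k,\widehat\Phi)\qquad(\Phi\in\cS(\A)).
\end{equation}

\subsection{$\p$-adic expansions}

Let $\cT$ be the group of torsion points of order prime to $\p$; reduction is injective on it. Write $x\in\cT$ as $x'+x''$, with $x'$ of order prime to $p$ and $x''\in\cE[\pb^\infty]$.

The functions $a^r\psi_p(-at)$, for $r\geq0$ and $t\in\Q_p/\Z_p$, form a basis of the locally polynomial functions $\Z_p\to\C_p$. Let $H$ be a function on $\cE$ whose derivatives $\partial^rH$ are defined and algebraic at all the points $x+t$. Define a linear form $\nu_x(H)$ on locally polynomial functions by
\[
\nu_x(H)\big(a^r\psi_p(-at)\big)=\Omega_\p^r\,\big((-\partial)^rH\big)(x+t).
\]
It is a measure if it is bounded for the supremum norm, and an integral measure if its norm is at most $1$. If $\nu_x(H_1)$ and $\nu_x(H_2)$ are measures, Leibniz's rule shows that $\nu_x(H_1H_2)$ is their convolution. The constant function $1$ gives the point mass $\delta_0$.

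\begin{lem}\label{expansion}
Let $0\neq x\in\cT$. With the convention $Z(0)=0$, the form $\nu_x(Z)-Z(x'')\delta_0$ is an integral measure. Moreover $\nu_x(G_k)$ is a measure for every $k$.
\end{lem}

\begin{proof}
The second assertion follows from the first, from \eqref{poly}, and from the next paragraph.

Let $H$ be a rational function whose expansion at $x$ on the formal group lies in $\Oh[[q^{-1}-1]]$. By Mahler's theorem this expansion is $\int q^{-a}d\nu(a)$ for an integral measure $\nu$. Since $\Omega_\p\partial=q\,d/dq$ and $q(t)=\psi_p(t)$, we have $\nu=\nu_x(H)$. This applies to $\wp$ and $\wp'$, because $x$ does not reduce to $0$. It also applies to $1/(\wp-\wp(y))$ for $y\in\cT\setminus\{0,\pm x\}$, because $\wp(x)-\wp(y)$ is then a unit.

Write $\nu_x=\nu_x(Z)$, and let $\equiv$ denote congruence modulo integral measures. Suppose first that $x''=0$. Choose $\alpha\in\pb\setminus\p$ with $\alpha x=x$, and let $\alpha_*$ be the push-forward under $a\mapsto\alpha a$. Then \eqref{mult} gives $\alpha_*\nu_x\equiv\bar\alpha\nu_x$. Restrict these forms to the finite-dimensional space spanned by the basis functions with $r\leq m$ and $p^mt=0$. The substitution $a\mapsto\alpha a$ is an isometry of this space, so on it
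\[
\|\nu_x\|=\|\alpha_*\nu_x\|\leq\max(1,|\bar\alpha|_p\|\nu_x\|).
\]
As $|\bar\alpha|_p<1$ and $m$ is arbitrary, $\nu_x$ is integral. In particular $Z(x)=\nu_x(1)\in R$.

For the other cases, \eqref{add} gives $\nu_{x+y}\equiv\nu_x+Z(y)\delta_0$ whenever $x,y\in\cT$ are nonzero and $y\neq\pm x$. If $x'$ and $x''$ are both nonzero, we get $\nu_x\equiv\nu_{x'}+Z(x'')\delta_0\equiv Z(x'')\delta_0$. If $x'=0$, take any $y\neq0$ of order prime to $p$. Then $Z(y)\in R$, so $\nu_x\equiv\nu_{x+y}\equiv Z(x'')\delta_0$.
\end{proof}

\subsection{The measure in rank one}

The following notation applies to any $n$. For $\phi\in\cS((\A^p)^n)$ and $f\in\cS(\Q_p^n\times\Q_p^n)$, define $\phi\star f\in\cS(\A^n)$ by
\[
(\phi\star f)(x)=\phi(x)\int_{\Q_p^n}f(a,\bar x)\,\psi_p(a\cdot x)\,da\qquad(x\in K^n).
\]
Define $f^\sigma$ by the same formula as $Q^\sigma$. The substitution $a\mapsto a\sigma^t$ gives
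\begin{equation}\label{change}
D(\sigma,Q,\phi\star f)=\det(\sigma)\,|\det\sigma|_p\;E(Q^\sigma,\phi^\sigma\star f^\sigma),
\end{equation}
and the factor $\det(\sigma)|\det\sigma|_p$ lies in $\Z_p^\times$.

\begin{prop}\label{rankone}
Let $\phi\in\cS(\A^p)$ take values in $R$. Let $X(\phi)$ be $\Q_p^2$, with the line $a=0$ removed if $\widehat\phi(0)\neq0$, and the line $b=0$ removed if $\phi(0)\neq0$. There is an integral measure $\mu_\phi$ on $X(\phi)$ such that, for all $f\in\cS(X(\phi))$ and $r,k\geq0$,
\[
\frac{\eta_\p^k}{\Omega_\p^r}\int a^rb^kf\,d\mu_\phi=\tilde E(a^rb^k,\phi\star f)\in\Qb .
\]
\end{prop}

\begin{proof}
Put $I_{r,k}(\phi,f)=\Omega_\p^r\eta_\p^{-k}\tilde E(a^rb^k,\phi\star f)$. We first show that the factor $\tilde E$ is algebraic, so that this makes sense in $\C_p$, and that:
\begin{enumerate}[(i)]
\item $f\mapsto I_{0,0}(\phi,f)$ is an integral measure $\mu_\phi$ on $X(\phi)$;
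\item $I_{r,k}(\phi,f)=\lim_jI_{0,k}(\phi,h_jf)$ whenever locally constant functions $h_j(a)$ tend to $a^r$ uniformly on compact sets.
\end{enumerate}
It suffices to treat the characteristic function $f$ of a product of two compact open sets. Since $D=E$ in rank one, \eqref{change} allows us to replace $(\phi,f)$ by $(\phi(mx),f(a/m,mb))$ for a highly divisible integer $m$. After subdividing, we may therefore assume that $\phi$ is invariant under translation by $\ba$ and that
\[
f(a,b)=h(a)\,\one_{b_0+\Z_p}(b),
\]
where $h$ is a characteristic function supported in $\Z_p$.

The class of $b_0$ determines a point $x''\in\cE[\pb^\infty]$, which is nonzero if $\phi(0)\neq0$. If $h$ is replaced by $\psi_p(-at)\one_{\Z_p}(a)$, then $\phi\star f$ becomes the function on $K/\ba$ with value $\phi(x')$ at each point $x'+x''+t$, and value $0$ elsewhere. By \eqref{EG} and linearity in $h$, the number $\tilde E(a^rb^k,\phi\star f)$ is algebraic and
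\[
I_{r,k}(\phi,f)=\eta_\p^{-k}\sum_{\phi(x')\neq0}\phi(x')\,\nu_{x'+x''}(G_k)(a^rh).
\]
By Lemma \ref{expansion} the forms $\nu_{x'+x''}(G_k)$ are bounded, which gives (ii). The same lemma gives
\[
I_{0,0}(\phi,f)\equiv Z(x'')\,h(0)\sum_{x'}\phi(x')\pmod{\Oh}.
\]
The last sum is a multiple of $\widehat\phi(0)$, and $h(0)=0$ if $\widehat\phi(0)\neq0$. This proves (i).

From (i) and (ii) we get the case $k=0$ of the proposition, for every $\phi$. Next put $f'(a,b)=f(-b,a)$. The function $\widehat\phi$ takes values in $R$, and $f'$ is supported in $X(\widehat\phi)$. By Fourier inversion, the Fourier transform of $\phi\star f$ is $\widehat\phi\star f'$. So \eqref{FE} and the case $k=0$ give
\[
\sqrt{d_K}\;I_{0,k}(\phi,f)=I_{k,0}(\widehat\phi,f')=\int a^kf'\,d\mu_{\widehat\phi}.
\]
For $k=0$ this says that $\sqrt{d_K}\int f\,d\mu_\phi=\int f'\,d\mu_{\widehat\phi}$, an identity that extends to continuous $f$ of compact support. Since $a^kf'=(b^kf)'$, we conclude that $I_{0,k}(\phi,f)=\int b^kf\,d\mu_\phi$. A second application of (ii) gives the formula for all $r$ and $k$.
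\end{proof}

\subsection{The measure attached to a Dedekind sum}\label{general}

Let $n$ be arbitrary again. Let $\phi\in\cS((\A^p)^n)$, let $\sigma\in\GL_n(K)$, and let $v_1,\dots,v_n$ be the rows of $\sigma^{-1}$. Define $X(\sigma,\phi)$ by removing from $\Q_p^{2n}$, for each $i$,
\begin{itemize}
\item the hyperplane $(a\sigma^{-t})_i=0$, unless $\int\phi(x+tv_i)\,dt=0$ for all $x$;
\item the hyperplane $(b\bar\sigma)_i=0$, unless $\phi(x)=0$ whenever $(x\sigma)_i=0$.
\end{itemize}
If $\phi$ is adapted to $(v_1,\dots,v_n)$, nothing is removed.

\begin{prop}\label{measure}
If $\phi$ takes values in $R$, there is an integral measure $\mu_{\sigma,\phi}$ on $X(\sigma,\phi)$ such that, for all $f\in\cS(X(\sigma,\phi))$ and all $Q$ of bidegree $(r,k)$,
\[
\frac{\eta_\p^k}{\Omega_\p^r}\int Qf\,d\mu_{\sigma,\phi}=\tilde D(\sigma,Q,\phi\star f)\in\Qb .
\]
\end{prop}

\begin{proof}
By \eqref{change} we may assume that $\sigma=1$. Let $S$ be the module of $R$-valued functions in $\cS(\A^p)$, so that $\phi\in S^{\otimes n}$. Evaluation at $0$ and integration define a surjection $S\to R^2$. Choose a splitting $S=Re_0\oplus Re_1\oplus S^0$, where $S^0$ is the kernel and $e_0,e_1$ map to the standard basis. The two conditions above say that $e_1$, respectively $e_0$, does not occur in the $i$th tensor factor of $\phi$. Hence $\phi$ is a sum of products $\phi_1\otimes\dots\otimes\phi_n$ with $\phi_i\in S$ and $X(1,\phi)\subset\prod X(\phi_i)$. When $\phi$, $f$ and $Q$ are products, so is $\tilde E(Q,\phi\star f)$. The sum of the product measures $\mu_{\phi_1}\otimes\dots\otimes\mu_{\phi_n}$ therefore has the required property.
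\end{proof}

\section{Smoothing and integrality}\label{sec4}

We apply Proposition \ref{measure} first to the cocycle and then to the $L$-values. Nothing after \S\ref{cocycle} depends on that subsection.

\subsection{Integrality of the smoothed cocycle}\label{cocycle}

In this subsection $\fl$ may be any prime of $K$ not dividing $p$. Let $\Xi\subset K^n$ be an $\cO$-lattice that agrees with $\cO^n$ at $\fl$ and at $p$. Let $\Xi_\fl$ be the sublattice where $x_1\equiv0\bmod\fl$, and let a star denote the dual lattice for $e(\cdot|\cdot)$. For $u\in\fl\cO_{(\fl)}\times\cO_{(\fl)}^{n-1}$ and $u^*\in K^n$ put
\[
\Phi_{u,u^*,\Xi}(x)=e(x|u^*)\,(\one_{u+\Xi_\fl}-\one_{u+\Xi})(x).
\]
Let $A_1,\dots,A_n\in\GL_n(\cO_{(\fl)})$ have first columns congruent to $(*,0,\dots,0)^t$ modulo $\fl$, and let $\sigma$ be the matrix formed by these columns. The normalized smoothed cocycle of \cite[\S\S4.2--4.3]{Fl} assigns to $(A_1,\dots,A_n)$ the numbers
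\[
\tilde D(\sigma,Q,\Phi_{u,u^*,\Xi}),
\]
or $0$ if $\det\sigma=0$. (A pair of polynomials $(q,q^*)$ in \cite{Fl} corresponds to $Q=q^*(a)q(b)$.) Assume that $\det\sigma\neq0$ and, as in \cite[\S4.3]{Fl}, that
\begin{equation}\label{hyp}
\big(u^*+\p^{-\infty}(\Xi_\fl)^*\big)\,\bar\sigma^{-t}\subset(K^\times)^n .
\end{equation}

Put $X=(\overline{u^*},\bar u)+\Z_p^{2n}$. Let $\Upsilon$ be a lattice that agrees with $\Xi$ away from $p$, contains it at $\p$, and is contained in it at $\pb$. Let $(w,w^*)\in(u+\Xi_\fl)\times(u^*+\Xi^*)$. Let $Y\subset X$ be the closure of the complex conjugate of $(w^*+\Upsilon^*)\times(w+\Upsilon)$.

\begin{thm}\label{thm-cocycle}
There is an integral measure $\mu$ on $X$ such that, for all $\Upsilon,w,w^*$ as above and all $Q$ of bidegree $(r,k)$,
\begin{equation}\label{moments}
\frac{e(-u|w^*-u^*)}{[\Upsilon:\Xi\cap\Upsilon]}\,\tilde D(\sigma,Q,\Phi_{w,w^*,\Upsilon})=\frac{\eta_\p^k}{\Omega_\p^r}\int_YQ\,d\mu .
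\end{equation}
In particular, the left side is $\p$-integral if $Q(X)\subset\Z_p$.
\end{thm}

The congruences of \cite[Theorem 4.7]{Fl} are the approximations of this integral by Riemann sums, whose masses are given by \eqref{moments} with $Q=1$. Indeed, a partition of mesh $p^{-m}$ gives an error in $p^{m-c}\Oh$, where $c$ depends only on $Q$ and $X$.

\begin{proof}
Let $\phi$ be the product of the local components of $\Phi_{u,u^*,\Xi}$ away from $p$. We claim that $X\subset X(\sigma,\phi)$. On the support of $\phi$, the vector $x$ is integral at $\fl$ and $x_1$ is a unit there. So each $(x\sigma)_i$ is a unit at $\fl$, and no hyperplane of the second kind is removed.

Suppose that the hyperplane $(a\sigma^{-t})_i=0$ is removed and meets $X$. Let $H\subset K^n$ be the hyperplane $(y\bar\sigma^{-t})_i=0$, that is, $v_i\cdot\bar y=0$. Then $\widehat\phi$ does not vanish on $H\otimes\A^p$, so $H$ meets $u^*+(\Xi_\fl)^*$ locally at every prime not dividing $p$. Since $X$ meets the removed hyperplane, the same holds at $\pb$. By the Chinese remainder theorem, $H$ meets $u^*+\p^{-\infty}(\Xi_\fl)^*$. This contradicts \eqref{hyp} and proves the claim.

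Put $f(a,b)=\psi_p\big((\overline{u^*}-a)\cdot u+b\cdot u^*\big)$ and $\mu=f\mu_{\sigma,\phi}$ on $X$. Integrating the character in $a$, we find
\[
\phi\star(f\one_Y)(x)=\frac{e(x|u^*)\,\psi_p\big((x-u)\cdot\overline{(w^*-u^*)}\big)}{[\Upsilon:\Xi\cap\Upsilon]}\,(\one_{w+\Upsilon_\fl}-\one_{w+\Upsilon})(x).
\]
For $x\in w+\Upsilon$, the vector $x-u$ lies in $\Xi$ locally away from $\p$, so the factor $\psi_p(\cdots)$ equals $e(x-u|w^*-u^*)$. Thus \eqref{moments} is Proposition \ref{measure} applied to $f\one_Y$.
\end{proof}

\subsection{The smoothed partial $L$-values}

Let $m_1^*,\dots,m_n^*$ be the basis of $F/K$ dual to $m_1,\dots,m_n$ for the trace. It also generates $\cO_F$ at $\p$. Identify $\Q_p^n\times\Q_p^n$ with $F_\p\times F_\pb$ by $(a,b)\mapsto(\sum a_im_i^*,\sum b_im_i)$. Then $Q_{k,l}(a,b)=N_{F_\p/\Q_p}(a)^{l-1}N_{F_\pb/\Q_p}(b)^k$, and $\phi\star f=\phi\cdot\check f$, where
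\[
\check f(x)=\int_{F_\p}f(a,x)\,\psi_p(\Tr_{F_\p/\Q_p}(ax))\,da\qquad(x\in F).
\]

Let $\fa$ be an integral ideal prime to $p\fl\ff_0$. For $\fb=\fa$ or $\fa\fc$, let $\phi_\fb$ be the characteristic function of the closure of $1+\ff_0\fb^{-1}$ in $F\otimes_K\A^p$. Put
\[
\phi_{\fa,\fc}=\phi_{\fa\fc}-\N\fc\cdot\phi_\fa .
\]
This function is $U_{\ff_0}$-invariant.

\begin{prop}\label{master}
Let $U$ have finite index in $U_{\ff_0}$. There is an integral measure $\mu_{\fa,U}$ on $F\otimes\Q_p$ such that
\[
\frac1{\Omega_\p^{nk}\Omega_\p^{*n(l-1)}}\int Q_{k,l}\,f\,d\mu_{\fa,U}
=\Gamma(l)^n\frac{(2\pi i)^{nk}}{\Omega_\infty^{nk}\Omega_\infty^{*nl}}\,\cL_U(\phi_{\fa,\fc}\star f)\in\Qb
\]
for all $k\geq0$, $l\geq1$ and all $f\in\cS(F\otimes\Q_p)$ with $f(\epsilon^{-1}a,\epsilon b)=f(a,b)$ for $\epsilon\in U$.
\end{prop}

\begin{proof}
Since $\fg\neq\cO$, there is a power $\fh$ of $\fg$ such that $\#(\cO/\fh)>n!$ and $U'=U\cap U_\fh$ is torsion-free. The index $[U:U']$ divides $[\fg\cO_F:\fh\cO_F]$, so it is prime to $p$. Fix a basis of $U'$. At the primes dividing $\fh$, the function $\phi_{\fa,\fc}$ is supported on units. Write it as the sum of its restrictions $\phi^{(y)}$ to the classes $y\in(\cO_F/\fh\cO_F)^\times$; each of them is $U'$-invariant. We claim that for each $y$ there is $v\in F^\times$ such that $\phi^{(y)}$ is adapted to all the $\bv_\pi$.

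Choose sets of walls for the tuples $\bv_\pi$ with $v=1$. This gives at most $n!$ forms $\ell$, which we scale so that $\ell(\cO_F)$ is prime to $\fh$. The kernels of the surjections $\cO_F\to\cO/\fh$, $\beta\mapsto\ell(y\beta)$, have index greater than $n!$. So some $\beta\in\cO_F$ lies in none of them. By weak approximation, choose $v$ such that $v^{-1}\equiv\beta$ modulo $\fh$, and such that locally at $\fl$ it lies in $\fc^{-1}$ but not in $\cO_F$.

The forms $x\mapsto\ell(x/v)$ are walls for the tuples $\bv_\pi$ built from this $v$. On the support of $\phi^{(y)}$ they are nonzero modulo $\fh$, which gives condition (b) of Definition \ref{adapted}. The component of $\phi^{(y)}$ at $\fl$ is $\one_{\fc^{-1}}-\N\fc\cdot\one_{\cO_F}$, a function with sum zero on $\fc^{-1}/\cO_F\cong\cO/\fl$. Each $v\epsilon$, $\epsilon\in U'$, generates this module, which gives condition (a). The claim follows.

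The function $\phi^{(y)}\star f$ is then $U'$-invariant and adapted to the same tuples. We have $\cL_U(\phi_{\fa,\fc}\star f)=[U:U']^{-1}\sum_y\cL_{U'}(\phi^{(y)}\star f)$. Let $\sigma_{y,\pi}$ be the matrices that Proposition \ref{formula} attaches to $y$, and put
\[
\mu_{\fa,U}=\frac1{d^{\,n}\det(M)\,[U:U']}\sum_y\sum_\pi\pm\mu_{\sigma_{y,\pi},\,\phi^{(y)}}
\]
with the signs given there. The denominator is a unit, so this measure is integral. Propositions \ref{formula} and \ref{measure} give
\[
d^{\,n}\frac{\eta_\p^{nk}}{\Omega_\p^{n(l-1)}}\int Q_{k,l}f\,d\mu_{\fa,U}=\Gamma(l)^n\frac{\eta_\infty^{nk}}{\Omega_\infty^{nl}}\,\cL_U(\phi_{\fa,\fc}\star f).
\]
Multiplying by $(-d)^{nk}d^{-nl}$ yields the stated formula.
\end{proof}

\subsection{Integrality of the critical values}

\begin{cor}\label{cor-int}
If $\ff_\p=1$, the number \eqref{value} lies in $R$.
\end{cor}

\begin{proof}
It depends only on the ray class of $\fa$, so we may take $\fa$ integral and prime to $p\fl\ff_0$. Apply Proposition \ref{master} to $U=U_\ff$ and to the characteristic function $f$ of $\cO_{F,\p}\times(1+\ff_\pb\cO_{F,\pb})$. The integral lies in $\Oh$. For $\fb=\fa$ or $\fa\fc$ we have $\phi_\fb\star f=\one_{1+\ff\fb^{-1}}$, and $x\mapsto x\fb$ identifies $(1+\ff\fb^{-1})/U_\ff$ with the integral ideals in the class of $\fb$. Hence
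\[
L_{\ff,\fc}(\fa,\chi)=\chi(\fa\fc)\,\cL_U(\phi_{\fa,\fc}\star f).
\]
Finally $\chi(\fa\fc)\in R^\times$, since a power of it equals $\lambda(x)$ for some $x$ prime to $p$.
\end{proof}

\section{$p$-adic interpolation of the critical values}\label{sec5}

It remains to insert a character in Proposition \ref{master} and compute its partial Fourier transform.

\begin{thm}\label{thm-main}
The restriction $\mu_\fa$ of $\mu_{\fa,U_{\ff_0}}$ to $\cO_F\otimes\Z_p$ satisfies \eqref{interp} for every $\chi$ with $\chi_\p$ and $\chi_\pb$ primitive. These identities determine the measure that $\mu_\fa$ induces on $G$.
\end{thm}

\begin{proof}
Put $U=U_{\ff_0}$ and $\tau=\tau(\chi_\p^{-1})$. Let $f(a,b)=\chi_\p^{-1}(a)\chi_\pb(b)$ on $(\cO_F\otimes\Z_p)^\times$, and $f=0$ elsewhere. Then $Q_{k,l}f$ is $\tilde\chi$ extended by zero, and \eqref{chi} shows that $f$ has the invariance required in Proposition \ref{master}.

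The function $\check f(x)$ is a product of factors indexed by the primes $\fP$ of $F$ above $p$. It vanishes unless $\gamma x$ is prime to $\ff_\p\ff_\pb$, and in that case the factors are as follows.
\begin{itemize}
\item The primes dividing $\ff_\p$ together give a Gauss sum of the primitive character $\chi_\p^{-1}$, equal to $\tau\,\chi(\mathfrak C)\lambda(\gamma)\,\chi_\p(\gamma x)$.
\item The primes dividing $\ff_\pb$ give $\chi_\pb(x)=\chi_\pb(\gamma x)$.
\item Any other $\fP\mid\p$ gives $\one_{\cO_{F,\fP}}(x)-\N\fP^{-1}\,\one_{\fP^{-1}\cO_{F,\fP}}(x)$.
\item Any other $\fP\mid\pb$ gives $\one_{\cO_{F,\fP}}(x)-\one_{\fP\cO_{F,\fP}}(x)$.
\end{itemize}
If moreover $x\equiv1\bmod^*\ff_0$, then $\chi(\mathfrak C)\chi_\p(\gamma x)\chi_\pb(\gamma x)\lambda(\gamma x)=\chi(x\ff_\p)$ by \eqref{chi}. Multiplying out the factors, we obtain for all $x\equiv1\bmod^*\ff_0$
\[
\chi(\fa)\,(\phi_\fa\star f)(x)\,\lambda(x)=\tau\sum_{\fd,\fe}(-1)^{\omega(\fd\fe)}\,\frac{\chi(\fd^{-1}\fe)}{\N\fd}\;\chi(x\fa\ff_\p\fd\fe^{-1}).
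\]
Here $\fd$ and $\fe$ are as in \S\ref{main}, and a term is omitted unless $x\fa\ff_\p\fd\fe^{-1}$ is integral and prime to $\ff$. For other $x$ the left side is zero.

As $x$ varies modulo $U$, the ideal $x\fa\ff_\p\fd\fe^{-1}$ runs once through the ray class of $\fa\ff_\p\fd\fe^{-1}$ modulo $\ff_0$. Multiply by $\N(x)^{-s}$, sum over $x$, and continue to $s=0$. This gives
\[
\chi(\fa)\,\cL_U(\phi_\fa\star f)=\tau\,L^*_{\ff_0}(\fa\ff_\p,\chi).
\]
The same computation applies to $\fa\fc$, so
\[
\chi(\fa\fc)\,\cL_U(\phi_{\fa,\fc}\star f)=\tau\,L^*_{\ff_0,\fc}(\fa\ff_\p,\chi).
\]
Proposition \ref{master} now yields \eqref{interp}.

For uniqueness, write any continuous character of $G$ of finite order as $\chi_\p^{-1}(a)\chi_\pb(b)$. With $(k,l)=(0,1)$, the right side of \eqref{chi} is then trivial on $U_{\ff_0}$. It defines a character on a subgroup of finite index of the ideals prime to $\ff$, and this extends to a Hecke character $\chi$. Thus every such character of $G$ has the form $\tilde\chi$, and these characters span the locally constant functions on $G$.
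\end{proof}

\end{document}
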